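\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newenvironment{claimproof}{\par\noindent\underline{Proof:}\ }{\hfill$\blacksquare$\par\medskip}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\df}{def}

\title{A Simpler Proof of the Local Hadwiger Theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that no ball of radius $c_t\log v(G)$ in a graph $G$ has a $K_t$ minor. Moore, Postle and Turner proved that, for a suitable constant $c_t$, the graph $G$ is $t$-list-colourable if $t\le 5$, and is $13\max\{h(t),\lceil\frac{31}{2}(t-1)\rceil\}$-list-colourable in general. Here $h(t)$ is the largest list chromatic number of a $K_t$-minor-free graph. We give a simpler proof. For general $t$ it no longer depends on the Graph Minor Structure Theorem, and it needs only $h(t)+28(t+1)$ colours. For $t\le5$, one short induction reduces all cases to the planar theorem on which the original proof also rests. The accompanying $O(\log v(G))$-round distributed algorithms follow quickly.
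\end{abstract}

\section{Introduction}

Hadwiger's Conjecture~\cite{Had} states that $t-1$ colours suffice for every graph with no $K_t$ minor. Its status changed in 2026. OpenAI~\cite{OAI1} announced counterexamples for large $t$, while Norin and Steiner proved that $O(t)$ colours suffice. OpenAI~\cite{OAI2} obtained a linear bound for list colouring too. See Gu and Xu~\cite{GX} for a shorter proof, and Postle and Wood~\cite{PW} for explicit constants and the history. Thus $h(t)=O(t)$, where $h(t)$ is the least integer such that all $K_t$-minor-free graphs are $h(t)$-list-colourable. We do not use these results.

Moore, Postle and Turner~\cite{MPT} asked what survives when the minor is excluded only near each vertex. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and take logarithms in base~$2$.

\begin{definition}
A graph is \emph{$\rho$-locally-$K_t$-minor-free} if, for each vertex $v$, the vertices within distance $\rho$ of $v$ induce a graph with no $K_t$ minor.
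\end{definition}

Their Local Hadwiger's Conjecture says that $t$ colours suffice when $\rho$ is a large multiple of $\log v(G)$, and they showed that $t-1$ colours do not. We reprove their main results. The first is \cite[Theorem~1.11]{MPT}.

\begin{thm}\label{small}
For $t\in\{3,4,5\}$ there is a positive integer $c_t$ such that every $\lceil c_t\log v(G)\rceil$-locally-$K_t$-minor-free graph $G$ is $t$-list-colourable.
\end{thm}

\begin{thm}\label{large}
For every $t\ge3$ there is a positive integer $c_t$ such that every $\lceil c_t\log v(G)\rceil$-locally-$K_t$-minor-free graph $G$ is $(h(t)+28(t+1))$-list-colourable.
\end{thm}

For $t\ge3$ we have $h(t)+28(t+1)\le 5\max\{h(t),\lceil\frac{31}{2}(t-1)\rceil\}$. So Theorem~\ref{large} strengthens \cite[Theorem~1.12]{MPT}, which has $13$ in place of $5$. (For $t\le2$ the graph has no edges and there is nothing to prove.) From now on put
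\[
f(t)=t\quad\text{for }t\in\{3,4,5\},\qquad f(t)=h(t)+28(t+1)\quad\text{for }t\ge6 .
\]
The next result contains \cite[Theorem~1.19]{MPT}.

\begin{thm}\label{algo}
For every $t\ge3$, a deterministic algorithm in the LOCAL model colours any $K_t$-minor-free graph $G$ from lists of size $f(t)$ in $O(\log v(G))$ rounds.
\end{thm}

As in~\cite{MPT}, we work with the following notion of Postle~\cite{Pos}. For a vertex set $D$, let $N(D)$ be the set of vertices outside $D$ with a neighbour in $D$.

\begin{definition}
A non-empty set $D\subseteq V(G)$ is \emph{$\ell$-deletable} if $G[D]$ can be coloured from any lists $L$ satisfying $|L(v)|\ge \ell-|N(v)\setminus D|$ for all $v\in D$.
\end{definition}

Three properties are immediate from the definition.

\begin{obs}\label{basic}
Let $D$ be $\ell$-deletable in $G$.
\begin{itemize}
\item[(a)] Given lists of size $\ell$, any proper colouring of some vertices outside $D$ extends to $D$.
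\item[(b)] The vertex set of each component of $G[D]$ is $\ell$-deletable.
\item[(c)] $D$ stays $\ell$-deletable if we remove edges, or add vertices that have no neighbour in $D$.
\end{itemize}
\end{obs}

All three theorems come from one linear bound.

\begin{thm}\label{linear}
For every $t\ge3$ there is a positive integer $a_t$ with the following property. If $G$ has no $K_t$ minor and $X\subseteq V(G)$ meets every $f(t)$-deletable set, then $v(G)\le a_t|X|$.
\end{thm}

The plan of proving such a bound and then growing balls is that of~\cite{MPT}, and goes back to the hyperbolic families of Postle and Thomas~\cite{PT}. The simplifications are as follows.

For small $t$, the proof in~\cite{MPT} treats three cases separately and analyses tree decompositions. We instead count cliques that meet the deletable sets. This quantity behaves well under clique sums, so the case $t=5$ becomes a short induction, and $t=3,4$ follow by adding universal vertices. We quote the same three results as~\cite{MPT}: the theorems of Wagner and of \v{S}krekovski, and the planar Theorem~\ref{planar}. The last of these is deep, and we do not give a new proof of it. It is the only deep input that remains, and it is used only for $t\le5$.

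For large $t$, the proof in~\cite{MPT} combines a lemma of Norin and Postle~\cite{NP} with a theorem of B\"ohme, Kawarabayashi, Maharry and Mohar~\cite{BKMM}, which rests on the Graph Minor Structure Theorem. We need neither. We order the vertices so that almost all have many earlier neighbours. Every initial segment then inherits this property, which lets us build a $K_t$ minor from standard facts about connectivity.

For the algorithm, the three constructions of wallets in~\cite{MPT} are replaced by a direct application of Theorem~\ref{linear}.

Several ideas are borrowed. The ordering describes bootstrap percolation, which Dvo\v{r}\'ak and Norin~\cite{DN} studied in minor-closed classes. They found the optimal threshold for bounded treewidth and for $t\le9$, and Lemma~\ref{many} follows their argument. Lemma~\ref{connected} adapts Mader's argument~\cite{Mad72} for finding a highly connected subgraph. Building a minor in rounds, by rerouting paths through a linked subgraph, is due to Postle~\cite{PosList} and to Delcourt and Postle~\cite{DP}. The fact that the cost of deleting shortest paths does not accumulate over the rounds is also exploited in \cite{PosList,OAI2,PW}.

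Sections~\ref{sec:small} and~\ref{sec:large} prove Theorem~\ref{linear} for $t\le5$ and $t\ge6$ respectively. Section~\ref{sec:local} deduces Theorems~\ref{small} and~\ref{large}, and Section~\ref{sec:algo} deduces Theorem~\ref{algo}.

\section{Deletable sets for small values of $t$}\label{sec:small}

We begin with the three quoted results. The Wagner graph $V_8$ is an $8$-cycle together with its four long diagonals. It is cubic and triangle-free. To \emph{paste} two graphs is to identify a clique of one with a clique of the other, keeping all edges.

\begin{thm}[Wagner~\cite{Wag}]\label{wagner}
Every edge-maximal $K_5$-minor-free graph with at least four vertices can be built from planar graphs and copies of $V_8$ by repeatedly pasting along edges and triangles.
\end{thm}

\begin{thm}[\v{S}krekovski~\cite{Skr}]\label{skr}
Let $G$ be $K_5$-minor-free and let $Z$ be a clique of at most three vertices. If the vertices outside $Z$ have lists of size at least $5$, then every proper colouring of $Z$ extends to $G$ using these lists.
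\end{thm}

\begin{thm}[Postle {\cite[Theorem~2.7]{Pos}}, building on~\cite{PT}]\label{planar}
There is a constant $c_0$ such that every planar graph $G$ has at least $v(G)/c_0$ pairwise disjoint $5$-deletable sets.
\end{thm}

We use the first two through the next two lemmas.

\begin{lemma}\label{leaf}
Let $G$ be $K_5$-minor-free and let $D\subseteq V(G)$ be non-empty. If $N(D)$ is a clique of at most three vertices, then $D$ is $5$-deletable.
\end{lemma}

\begin{proof}
Take lists on $D$ as in the definition. Give the vertices of $N(D)$ distinct new colours, and add each new colour to the lists of the neighbours of its vertex. All lists on $D$ now have size at least $5$, so Theorem~\ref{skr} applies to $G[D\cup N(D)]$. The resulting colouring cannot use a new colour on $D$.
\end{proof}

\begin{lemma}\label{split}
Let $G$ be a non-planar edge-maximal $K_5$-minor-free graph. There is a set $W\subseteq V(G)$ such that $N(D)$ is a clique for every component $D$ of $G-W$, and either
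\begin{itemize}
\item[(i)] $G[W]$ is a triangle and $G-W$ has at least three components, or
\item[(ii)] $G[W]$ is isomorphic to $V_8$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G_0$ be the first non-planar graph to occur in a construction of $G$ given by Theorem~\ref{wagner}. If $G_0$ is a copy of $V_8$, let $W=V(G_0)$. Otherwise $G_0$ is pasted from two plane graphs. Pasting along an edge, or along a triangle that bounds a face in both graphs, preserves planarity. So the pasting is along a triangle $W$ that has vertices on both sides in one of the two graphs. The other graph also has a vertex outside $W$, so $G_0-W$ has at least three components.

In both cases the conclusion holds in $G_0$, and it survives each later pasting along a clique $Z$. Indeed, $Z$ meets at most one component outside $W$. Hence no components merge, the old components keep their neighbourhoods, and each new component has its neighbourhood inside $Z$.
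\end{proof}

The cliques in the next statement may be empty or repeated.

\begin{thm}\label{cliques}
Let $c=\max\{8,6c_0\}$. Let $G$ be $K_5$-minor-free, and let $Z_1,\dots,Z_m$ be cliques of at most three vertices each, where $m\ge2$. If their union meets every $5$-deletable set, then $v(G)\le c(2m-3)$.
\end{thm}

\begin{proof}
We use induction on $v(G)$. Adding edges creates no new deletable set, by Observation~\ref{basic}(c), so we may assume that $G$ is edge-maximal. If $G$ is planar, then Theorem~\ref{planar} gives $v(G)\le 3c_0m\le c(2m-3)$.

Otherwise take $W$ from Lemma~\ref{split}. Let $D_1,\dots,D_j$ be the components of $G-W$, and let $G_i=G[D_i\cup N(D_i)]$. Each $N(D_i)$ has at most three vertices, and each $G_i$ is smaller than $G$. Suppose that $m_0$ of the given cliques lie inside $W$ and that $m_i$ of them meet $D_i$. Then $m=m_0+m_1+\dots+m_j$, and $m_i\ge1$ for $i\ge1$ by Lemma~\ref{leaf}.

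A $5$-deletable set of $G_i$ that avoids $N(D_i)$ is $5$-deletable in $G$. So the induction hypothesis applies to $G_i$, with the clique $N(D_i)$ and the $m_i$ cliques that meet $D_i$. It gives $v(G_i)\le c(2m_i-1)$, and therefore
\begin{equation}\label{sum}
\sum_{i=1}^j v(G_i)\le c(2m-2m_0-j).
\end{equation}

In case (i) we have $j\ge3$. Each $N(D_i)$ is non-empty, as $G$ is connected. Hence $v(G)\le\sum_i v(G_i)\le c(2m-3)$.

In case (ii), a vertex of $W$ that lies in no $N(D_i)$ has degree three. It is then deletable by itself, so it belongs to a given clique, which must lie inside $W$. Thus the eight vertices of $W$ are covered by $m_0+j$ cliques of $V_8$. This forces $m_0+j\ge4$, and \eqref{sum} yields $v(G)\le 8+c(2m-4)\le c(2m-3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear} for $t\le5$]
We may assume that $G$ has a vertex. Form $G^+$ by adding a clique $Z$ of $5-t$ new vertices, each adjacent to all of $G$. Then $G^+$ has no $K_5$ minor, and a subset of $V(G)$ is $t$-deletable in $G$ exactly when it is $5$-deletable in $G^+$. By Lemma~\ref{leaf} the set $V(G)$ is deletable, so $X\ne\emptyset$. Apply Theorem~\ref{cliques} to $G^+$, with $Z$ and the singletons of $X$ as the cliques. This gives $v(G)\le 2c|X|$.
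\end{proof}

\section{Deletable sets for large values of $t$}\label{sec:large}

Fix $t\ge3$ and put
\[
k=10(t+1),\qquad q=25(t+1),\qquad r=28(t+1).
\]
The main result of this section does not mention colouring.

\begin{thm}\label{perc}
There is a positive integer $a_t$ with the following property. Let $G$ be a $K_t$-minor-free graph whose vertices are linearly ordered, and let $X\subseteq V(G)$. If every vertex outside $X$ has at least $r$ earlier neighbours, then $v(G)\le a_t|X|$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{linear} for $t\ge6$, assuming Theorem~\ref{perc}]
Start a sequence with the vertices of $X$. While some other vertex has at least $r$ neighbours in the sequence, append it. Let $D$ be the set of vertices never reached. Each vertex of $D$ has fewer than $r$ neighbours outside $D$, and $G[D]$ is $h(t)$-list-colourable. If $D$ were non-empty, it would be an $(h(t)+r)$-deletable set avoiding $X$. So $D$ is empty and Theorem~\ref{perc} applies.
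\end{proof}

We need three standard tools, for which see also~\cite{Die}. An \emph{$A$--$B$ path} meets $A$ only in its first vertex and $B$ only in its last. A vertex set is \emph{connected} if it induces a connected graph, and two disjoint sets are \emph{adjacent} if an edge joins them.

\begin{thm}[Mader~\cite{Mad67,Mad72}]\label{mader}
There is a constant $d=d(t)\ge1$ such that $e(H)\le d\,v(H)$ for every $K_t$-minor-free graph $H$. Every graph $H$ with $e(H)\ge 2k\,v(H)>0$ has a $k$-connected subgraph.
\end{thm}

\begin{thm}[Menger's theorem, in the form of Perfect~\cite{Per}]\label{menger}
Let $A$ and $B$ be sets of at least $\ell$ vertices in an $\ell$-connected graph, and let $\cP$ be a family of at most $\ell$ disjoint $A$--$B$ paths. Then there are $\ell$ disjoint $A$--$B$ paths whose last vertices include those of $\cP$.
\end{thm}

\begin{thm}[Thomas and Wollan~\cite{TW}]\label{linked}
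In a $10\ell$-connected graph, any $\ell$ disjoint pairs of vertices can be joined by $\ell$ disjoint paths.
\end{thm}

The next lemma is a well-known contraction argument; compare~\cite{EKKOS}.

\begin{lemma}\label{few}
Let $\cA$ be a family of disjoint connected sets in a $K_t$-minor-free graph. At most $d|\cA|$ vertices outside these sets have neighbours in $t-1$ or more of them.
\end{lemma}

\begin{proof}
Take such vertices $v$ one at a time. Among the sets adjacent to $v$, some two are not adjacent to each other, since otherwise there is a $K_t$ minor. Add $v$ to one of those two. Each step increases the number of adjacent pairs of sets, and this number never exceeds $d|\cA|$.
\end{proof}

For the rest of the section, let $G$ and $X$ be as in Theorem~\ref{perc}. Call the earlier neighbours of a vertex its \emph{parents}. After deleting edges, we may assume that the vertices of $X$ have no parents and that all others have exactly $r$. Write $p_U(v)$ for the number of parents of $v$ in a set $U$.

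Let $\cQ$ be a family of disjoint paths, with vertex set $V(\cQ)$. For $v\notin V(\cQ)$ put $w(v)=\max\{q,\ r-p_{V(\cQ)}(v)\}$. The \emph{deficiency} of a set $R\subseteq V(G)\setminus V(\cQ)$ is
\[
\df_\cQ(R)=\sum_{v\in R}\bigl(w(v)-p_R(v)\bigr)=\sum_{v\in R}w(v)-e(G[R]).
\]
It counts the parents missing from $R$, except that each vertex is forgiven up to $r-q$ parents on the paths. We call $w(v)-p_R(v)$ the \emph{term} of $v$. Each term lies between $0$ and $r$, and is at least $q-p_R(v)$. In particular, the first vertex of a non-empty set $R$ shows that $\df_\cQ(R)\ge q$.

\begin{lemma}\label{connected}
Let $0<\eps<1$, and let $R$ be non-empty with $\df_\cQ(R)\le\eps|R|$. Then some $R'\subseteq R$ induces a $k$-connected graph and satisfies $\df_\cQ(R')\le q\eps|R'|$.
\end{lemma}

\begin{proof}
We omit the subscript $\cQ$, and note that $rk\le q(q-1)/2$. Since $|R|\ge q/\eps$, we may choose a minimal set $R'\subseteq R$ such that
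\begin{equation}\label{min}
|R'|\ge q\qquad\text{and}\qquad \df(R')\le rk+\eps|R'|.
\end{equation}
The $i$th vertex of $R'$ has at most $i-1$ parents in $R'$. Hence $\df(R')\ge q+(q-1)+\dots+1\ge rk+q$, and so $\eps|R'|\ge q$. It follows that $|R'|>q$ and that $\df(R')\le q(q-1)+\eps|R'|\le q\eps|R'|$.

Removing a vertex of degree less than $q$ in $G[R']$ would lower the deficiency by at least one, and so preserve \eqref{min}. Thus $G[R']$ has minimum degree at least $q>k$.

Suppose that $G[R']$ is not $k$-connected. Then $R'=A\cup B$ for proper subsets $A,B$ with $|A\cap B|<k$ and no edge between $A\setminus B$ and $B\setminus A$. The degree bound gives $|A|,|B|>q$. Moreover,
\[
\df(A)+\df(B)\le\df(R')+rk\le(rk+\eps|A|)+(rk+\eps|B|).
\]
So $A$ or $B$ satisfies \eqref{min}, contrary to minimality.
\end{proof}

\begin{remark}
A reader who accepts the theorem of~\cite{BKMM}, as~\cite{MPT} does, could stop here. It says that $\lceil\frac{31}{2}(t+1)\rceil$-connected $K_t$-minor-free graphs have bounded order. Run the proof above with this value of $k$, with $q=r=2k+1$, and with $\cQ=\emptyset$. As $\df_\emptyset(V(G))=r|X|$ and $|R'|\ge q/\eps$, the ratio $v(G)/|X|$ is bounded. This already gives the number of colours claimed in~\cite{MPT}. The next lemma makes that theorem unnecessary.
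\end{remark}

We build the minor one adjacency at a time. Put $J=\binom t2$ and $\gamma=60r^2d^2t^3$.

\begin{lemma}\label{build}
Let $0\le j\le J$, and let $\cQ$ be a family of at most $(J-j)t$ disjoint paths. Suppose that $R\subseteq V(G)\setminus V(\cQ)$ induces a $k$-connected graph, that each vertex of $R$ has at most three parents on each path of $\cQ$, and that $\df_\cQ(R)\le\gamma^{-j}|R|$. Then for any distinct $s_1,\dots,s_t\in R$ there are disjoint connected sets $B_1,\dots,B_t\subseteq R$, with $s_i\in B_i$, of which at least $j$ pairs are adjacent.
\end{lemma}

\begin{proof}
We use induction on $j$. Singletons suffice for $j=0$, so let $j\ge1$. Write $\eps=\gamma^{-j}$, $n=|R|$ and $S=\{s_1,\dots,s_t\}$. Since $\eps n\ge\df_\cQ(R)\ge1$, we have $n\ge\gamma$. Let $I$ consist of the first $\lfloor n/(10d)\rfloor$ vertices of $R$. We will apply induction inside $I$, and gain one more adjacency outside $I$.

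\begin{claim}\label{cT}
Some set $T\subseteq R\setminus I$ induces a $k$-connected graph.
\end{claim}
\begin{claimproof}
By Lemma~\ref{few}, applied to the singletons of $I$, at most $n/10$ vertices of $R\setminus I$ have $t-1$ or more parents in $I$. At most $\eps n\le n/20$ vertices have fewer than $q$ parents in $R$. As $|R\setminus I|\ge 9n/10$, at least five sixths of the vertices of $R\setminus I$ have at least $q-t\ge24(t+1)$ parents in $R\setminus I$. Hence $G[R\setminus I]$ has at least $2k|R\setminus I|$ edges, and Theorem~\ref{mader} applies.
\end{claimproof}

Among all families of $t$ disjoint $S$--$T$ paths in $G[R]$, let $\cP$ be one with the fewest vertices in $I$. Put $I'=I\setminus V(\cP)$ and $\cQ'=\cQ\cup\cP$.

\begin{claim}\label{cP}
We have $|I'|\ge n/(30d)$, and each vertex of $I'$ has at most three parents on each path of $\cQ'$.
\end{claim}
\begin{claimproof}
Choose distinct neighbours $u_1,\dots,u_t\in R\setminus S$ of $s_1,\dots,s_t$ respectively. Theorem~\ref{menger} gives $2t$ disjoint paths in $G[R]$ from $S\cup\{u_1,\dots,u_t\}$ to $T$. Together with the edges $s_iu_i$, they contain two families of $t$ disjoint $S$--$T$ paths that meet only in $S$. One of these families has at most $(|I|+t)/2$ vertices in $I$. So $|I'|\ge(|I|-t)/2\ge n/(30d)$, using $n\ge\gamma$.

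Suppose that $v\in I'$ has at least four parents on a path $P\in\cP$. They all lie in $I$. Replace the part of $P$ between the first and last of them by the two edges through $v$. This adds one vertex of $I$ and removes at least two, contrary to the choice of $\cP$. For the paths of $\cQ$, the bound holds by hypothesis.
\end{claimproof}

\begin{claim}\label{cR}
Some set $R'\subseteq I'$ induces a $k$-connected graph and satisfies $\df_{\cQ'}(R')\le\gamma^{-(j-1)}|R'|$.
\end{claim}
\begin{claimproof}
Since $|\cQ'|\le t^3$, Lemma~\ref{few} shows that at most $dt^3$ vertices of $I'$ have parents on $t-1$ or more paths of $\cQ'$. By Claim~\ref{cP}, any other vertex $v\in I'$ has at most $3(t-2)\le r-q$ parents on $\cQ'$. All its parents in $R$ lie in $I$, so
\[
r-p_{V(\cQ')}(v)-p_{I'}(v)=r-p_{V(\cQ)}(v)-p_R(v).
\]
That is, $v$ has the same term in $\df_{\cQ'}(I')$ as in $\df_\cQ(R)$. Using $\eps n\ge1$ and Claim~\ref{cP}, we get
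\[
\df_{\cQ'}(I')\le\eps n+rdt^3\le 2rdt^3\eps n\le 60rd^2t^3\eps\,|I'|=\frac{\gamma^{-(j-1)}}{r}\,|I'|.
\]
Now apply Lemma~\ref{connected}, recalling that $q\le r$.
\end{claimproof}

The set $R'$ avoids $V(\cP)$. So the paths of $\cP$, reversed, are $T$--$(S\cup R')$ paths in $G[R]$. By Theorem~\ref{menger}, there are $2t$ disjoint such paths whose last vertices include $S$. For each $i$, let $P_i$ be the one that ends at $s_i$, and let $x_i\in T$ be its first vertex. Let the others be $P_1',\dots,P_t'$, where $P_i'$ runs from $y_i\in T$ to $s_i'\in R'$. None of the $2t$ paths meets $T\cup R'$ except in these named ends.

By Claims~\ref{cP} and~\ref{cR}, the induction hypothesis applies to $\cQ'$ and $R'$. It gives disjoint connected sets $B_i'\subseteq R'$ with $s_i'\in B_i'$, of which at least $j-1$ pairs are adjacent. If some pair is not adjacent, renumber the paths $P_i'$ and their sets $B_i'$ so that $B_1',B_2'$ is such a pair.

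Choose distinct vertices $z_1,z_2\in T$, different from all the $x_i$ and $y_i$, with $z_1$ adjacent to $x_1$ and $z_2$ adjacent to $x_2$. This is possible as $G[T]$ has minimum degree at least $k$. Since $k=10(t+1)$, Theorem~\ref{linked} gives disjoint paths in $G[T]$ joining $x_i$ to $y_i$ for each $i$, and $z_1$ to $z_2$. Let $B_i$ consist of $P_i$, the path from $x_i$ to $y_i$, the path $P_i'$ and the set $B_i'$. Add the path from $z_1$ to $z_2$ to $B_1$. These sets are disjoint and connected. They keep the adjacencies of the $B_i'$, and $B_1$ is adjacent to $B_2$. So at least $j$ pairs are adjacent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{perc}]
Suppose that $v(G)>r^2\gamma^J|X|$. With $\cQ=\emptyset$, the set $V(G)$ has deficiency $r|X|\le(\gamma^{-J}/r)\,v(G)$. Lemma~\ref{connected} gives a set $R$ that induces a $k$-connected graph and has deficiency at most $\gamma^{-J}|R|$. Lemma~\ref{build} with $j=J$ then gives a $K_t$ minor, a contradiction. So we may take $a_t=\lceil r^2\gamma^J\rceil$.
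\end{proof}

\section{List-colouring locally-$K_t$-minor-free graphs}\label{sec:local}

What remains is the ball-growing argument of~\cite{MPT}.

\begin{proof}[Proof of Theorems~\ref{small} and~\ref{large}]
Take $a=a_t$ from Theorem~\ref{linear} and let $c_t=2a$. Let $G$ be $\rho$-locally-$K_t$-minor-free, where $n=v(G)$ and $\rho=\lceil c_t\log n\rceil$. It suffices to show that $G$ is $f(t)$-list-colourable, and we may assume that $n\ge2$.

Suppose that $G$ cannot be coloured from some lists of size $f(t)$, and let $H$ be a minimal induced subgraph that cannot. By Observation~\ref{basic}(a), $H$ has no $f(t)$-deletable set. Fix a vertex $v$ of $H$, and let $V_i$ be the set of vertices within distance $i$ of $v$ in $H$.

Let $1\le i\le\rho$. The graph $H[V_i]$ lies in a ball of radius $\rho$ in $G$, so it has no $K_t$ minor. Each $f(t)$-deletable set of $H[V_i]$ meets $V_i\setminus V_{i-1}$, since otherwise it would be deletable in $H$ by Observation~\ref{basic}(c). Theorem~\ref{linear} therefore gives $|V_i|\le a(|V_i|-|V_{i-1}|)$, and so $|V_i|\ge(1+1/a)|V_{i-1}|$. Hence
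\[
n\ge|V_\rho|\ge(1+1/a)^\rho\ge2^{\rho/a}\ge n^2,
\]
a contradiction.
\end{proof}

\section{Local algorithms}\label{sec:algo}

In the LOCAL model, the vertices have distinct identifiers of $O(\log v(G))$ bits and exchange arbitrary messages with their neighbours in synchronous rounds. As usual, they know $v(G)$. A \emph{$C$-pocket} of $G$ is a connected set of at most $C$ vertices, each of degree at most $C$ in $G$. We use the following standard consequence of the separator theorem for minor-closed classes.

\begin{lemma}[see {\cite[Corollary~4.3]{Pos}}]\label{pockets}
For every $t$ and $\eps>0$ there is a constant $C$ such that every $K_t$-minor-free graph $G$ has a set $X$ of at most $\eps\,v(G)$ vertices for which each component of $G-X$ is a $C$-pocket of $G$.
\end{lemma}

\begin{lemma}\label{many}
For every $t\ge3$ there is a constant $C$ such that, in every $K_t$-minor-free graph $G$, at least $v(G)/(2a_t)$ vertices lie in $f(t)$-deletable $C$-pockets.
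\end{lemma}

\begin{proof}
Take $C$ and $X$ from Lemma~\ref{pockets} with $\eps=1/(2a_t)$, and let $Y$ be the union of the deletable $C$-pockets. If a deletable set avoids $X$, then its components are deletable $C$-pockets by Observation~\ref{basic}(b). So $X\cup Y$ meets every deletable set, and Theorem~\ref{linear} gives $v(G)\le v(G)/2+a_t|Y|$.
\end{proof}

We can now run the algorithm of Postle~\cite{Pos}.

\begin{proof}[Proof of Theorem~\ref{algo}]
Let $n=v(G)$ and $G_0=G$. Let $Y_i$ be the union of the $f(t)$-deletable $C$-pockets of $G_i$, and let $G_{i+1}=G_i-Y_i$. Each step takes $O(1)$ rounds, and by Lemma~\ref{many} no vertex is left after $O(\log n)$ steps. Each $v\in Y_i$ records a deletable $C$-pocket $D_v$ of $G_i$ that contains it.

The graph $G[Y_i]$ has maximum degree at most $C$. So Linial's algorithm~\cite{Lin} labels its vertices with $O(1)$ labels in $O(\log^*n)$ rounds, in such a way that vertices within distance $2C$ in $G[Y_i]$ get different labels. We do this for all $i$ at once. Distinct vertices of $Y_i$ with the same label have disjoint, non-adjacent pockets.

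Now treat the sets $Y_i$ in decreasing order of $i$, and within $Y_i$ treat the labels in turn. Each vertex $v$ with the current label erases any colours on $D_v$ and extends the current partial colouring to $D_v$. Only vertices of $G_i$ are coloured at this time, so Observation~\ref{basic}(a) makes this possible. Each $Y_i$ takes $O(1)$ rounds, for a total of $O(\log n)$.
\end{proof}

\end{document}
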